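# The boundary of the random walk range in dimensions two and three: Wiener sausage approximation and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the number of inner boundary points of the range of simple random walk. In the plane, we couple the walk with Brownian motion so that $L_n$ equals an explicit linear combination of Wiener sausage areas, up to an error $\sqrt n(\log n)^{O(1)}$. The same holds for the range and for every lattice sausage, and the exponent $1/2$ is optimal for this family. We deduce an expansion of $L_n$ to all logarithmic orders and a non-Gaussian limit law at scale $n/\log^3 n$. In dimension three, we show that the centred boundary is a positive multiple of the centred range, up to $O(\sqrt n)$. This gives the variance asymptotics, the central limit theorem and the law of the iterated logarithm.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^d$ started at $0$. Put $\mathcal R_n=\{S_0,\dots,S_n\}$ and $R_n=|\mathcal R_n|$. Let $L_n$ be the number of points of $\mathcal R_n$ with a neighbour outside $\mathcal R_n$. For a finite nonempty set $A$, let
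$$V_n(A)=|\mathcal R_n-A|$$
be the volume of the corresponding lattice sausage.

### Previous results

Okada [O], following [BKYY], proved that $L_n/n$ converges almost surely to a constant $q$. For $d=2$, where $q=0$, he proved that $(\log n)^2EL_n/n$ has a limit in $[\pi^2/2,2\pi^2]$. The strongest related results I know are these.

* For $d=2$, Deligiannidis, Gouëzel and Kosloff [DGK] proved that $(\log n)^2L_n/n$ converges almost surely.
* Asselah and Schapira [AS] proved a central limit theorem for $L_n$ when $d\ge4$. For $d=3$ they obtained $cn\le\operatorname{Var}L_n\le Cn\log n$.
* Le Gall [LG] expanded the area of the planar Wiener sausage to all logarithmic orders. Bass and Rosen [BR] did the same for $R_n$, for a class of planar walks, with error $o(n/\log^kn)$ for every $k$.
* For $d=2$, Baccara and Ishak [BI] expanded $EV_n(A)$ to all orders and found the limit law of $V_n(A)$ at scale $n/\log^2n$. That fluctuation term does not depend on $A$, and it cancels in $L_n$.

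In the physics literature, van Wijland, Caser and Hilhorst [WCH, WH] computed leading means and covariances of local pattern counts by generating functions. They concluded that for $d=2,3$ these counts fluctuate proportionally to $R_n$. The leading-order statements below confirm this picture.

### New results

Let $\mathcal N$ be the set of neighbours of $0$. For a function $h$ of finite sets, write
$$\langle h(A)\rangle=\sum_{\emptyset\ne F\subset\mathcal N}(-1)^{|F|+1}\big(h(F\cup\{0\})-h(F)\big).$$
Then $\langle1\rangle=0$. Inclusion–exclusion gives, for $\omega\subset\mathbb Z^d$,
$$\varphi(\omega):=\mathbf 1\{0\in\omega,\ \mathcal N\not\subset\omega\}=\langle\mathbf 1\{\omega\cap A\neq\emptyset\}\rangle,\qquad\text{hence}\qquad L_n=\langle V_n(A)\rangle.\tag{1}$$

**Dimension two.** Let $\mathfrak a$ be the potential kernel, normalised by $\mathfrak a(e_1)=1$. The capacity $\operatorname{cap}A$ is the unique number for which some probability measure $\mu_A$ on $A$ satisfies
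$$\sum_b\mu_A(b)\,\mathfrak a(x-b)=\operatorname{cap}A\qquad(x\in A);\tag{2}$$
see [LL, §6.6]. With $\gamma_E$ denoting Euler's constant, set
$$r_A=8^{-1/2}\exp\big(\tfrac\pi2\operatorname{cap}A-\gamma_E\big).$$
For a standard planar Brownian motion $B$, let $W_t(r)$ be the area of the $r$-neighbourhood of $B[0,t]$.

**Theorem 1.** *Let $d=2$. There are a coupling of $S$ and $B$ and an absolute constant $C_0$ such that, for every finite nonempty $A$,*
$$\max_{k\le n}\big|V_k(A)-W_{k/2}(r_A)\big|=O\big(\sqrt n\,(\log n)^{C_0}\big)$$
*almost surely and in $L^p$ for every $p<\infty$. In particular, in both senses,*
$$L_n=\langle W_{n/2}(r_A)\rangle+O\big(\sqrt n\,(\log n)^{C_0}\big).$$
*Under no coupling is $\|V_n(A)-W_{n/2}(r_A)\|_2=o(\sqrt n/\log^2n)$ for all $A$.*

To my knowledge, a power saving is new even for the range itself, $A=\{0\}$.

Le Gall's theorem [LG, Theorem 5.2] states that for every $k$, as $\varepsilon\to0$,
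$$W_1(\varepsilon)=\sum_{j=1}^k(-1)^{j-1}\Big(\frac1\pi\log\frac1\varepsilon+c_*\Big)^{-j}\gamma_j+o(|\log\varepsilon|^{-k})\quad\text{in }L^2.\tag{3}$$
Here $\gamma_1=1$, and the $\gamma_j\in L^2$ are the renormalised self-intersection local times of $B$ on $[0,1]$. Changing the constant $c_*$ only adds to each $\gamma_j$ a linear combination of the earlier ones. We take $c_*=(\log2-2\gamma_E)/(2\pi)$. The variable $\bar\gamma=\gamma_2-E\gamma_2$ is Varadhan's renormalised self-intersection local time, which is nondegenerate and non-Gaussian. Let $\gamma_j^{(n)}$ be the same functionals of the path $s\mapsto B_{ns/2}/\sqrt{n/2}$.

**Theorem 2.** *Let $d=2$ and $h_n=\pi^{-1}\log(8n)$. Under the coupling of Theorem 1, for every $k\ge1$,*
$$\frac{L_n}n=\sum_{j=1}^k(-2)^{j-1}\big\langle(h_n-\operatorname{cap}A)^{-j}\big\rangle\,\gamma_j^{(n)}+O\big((\log n)^{-k-2}\big)\quad\text{in }L^2.$$
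*Put $\chi(c)=(1-c)^2/(2-c)$ and*
$$\kappa_2=2-4\chi\Big(\frac2\pi\Big)-2\chi\Big(2-\frac4\pi\Big)+4\chi\Big(\frac8{\pi(6-\pi)}\Big)=1.538\ldots$$
*Then Okada's limit equals $\pi^2\kappa_2=15.18\ldots$, and*
$$\frac{\log^3n}{n}(L_n-EL_n)\Rightarrow-4\pi^3\kappa_2\,\bar\gamma,\qquad \operatorname{Var}L_n\sim16\pi^6\kappa_2^2\,E[\bar\gamma^2]\,\frac{n^2}{\log^6n}.$$

The expansion of the mean alone can also be obtained from (1) and [BI]. The expansion of the random variable and its limit law do not follow in that way.

**Dimension three.** Let $\operatorname{Cap}$ be the usual discrete Newtonian capacity. Put $v=\operatorname{Cap}\{0\}$ and $\kappa_3=\langle(\operatorname{Cap}A)^2\rangle$.

**Theorem 3.** *Let $d=3$. Then $q=\langle\operatorname{Cap}A\rangle$ and $\kappa_3\ge q^2>0$. For $2\le p<3$,*
$$\Big\|\max_{k\le n}\big|L_k-qk-\kappa_3v^{-2}(R_k-vk)\big|\Big\|_p\le C_p\sqrt n.\tag{4}$$
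*With $\sigma^2=27\kappa_3^2/(2\pi^2)$, we have $\operatorname{Var}L_n\sim\sigma^2n\log n$ and*
$$\frac{L_n-qn}{\sqrt{n\log n}}\Rightarrow N(0,\sigma^2),\qquad\limsup_{n\to\infty}\frac{\pm(L_n-qn)}{\sqrt{2n\log n\,\log\log n}}=\sigma\quad\text{a.s.}$$

Theorem 3 gives the exact rate in Okada's strong law for $d=3$. Together with [AS], Theorems 2 and 3 identify the limit law of $L_n$ in every dimension $d\ge2$. We treat only simple random walk.

### Two inequalities

For martingale differences $d_i$ and $p\ge2$, Burkholder's inequality gives
$$\Big\|\sum d_i\Big\|_p\le p\Big(\sum\|d_i\|_p^2\Big)^{1/2}.\tag{5}$$
Let $Y$ be a function of independent variables $\eta_0,\dots,\eta_k$, and let $Y^{(i)}$ be obtained by resampling $\eta_i$. The $i$-th Doob increment of $Y$ is $E[Y-Y^{(i)}\mid\eta_0,\dots,\eta_i]$. So (5) gives the Efron–Stein type bound
$$\|Y-E[Y\mid\eta_0]\|_p\le p\Big(\sum_{i\ge1}\|Y-Y^{(i)}\|_p^2\Big)^{1/2}.\tag{6}$$
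Constants $c,C$ may depend on $A$. Exponents of logarithms do not.

## 2. Hitting a lattice set and hitting a disc

In Sections 2–5, $d=2$. Fix $A$ and write $r=r_A$. Let $X$ be continuous-time simple random walk with jump rate $2$ and jump chain $S$. Its coordinates are independent, each with variance $t$ at time $t$. Let $p_t$ and $g_t$ be the transition functions of $X$ and $B$.

We use the local limit theorem [LL, Theorem 2.5.6] and Bernstein's inequality. For $t\ge1$,
$$p_t(x)=g_t(x)\,e^{O(t^{-1/2}+|x|^3t^{-2})}\quad(|x|\le t/2),\qquad P\Big(\sup_{s\le t}|X_s|\ge y\Big)\le Ce^{-cy^2/(t+y)}.\tag{7}$$
Both hold for each coordinate separately, and the tail bound also holds for $B$.

Let $[x]$ be the lattice point nearest to $x$. We extend lattice functions and kernels to $\mathbb R^2$ through $x\mapsto[x]$.

Let $H\ge0$ be the hitting time of $A$ by $X$, and $\tilde H\ge0$ the hitting time of $\{|x|\le r\}$ by $B$. Define the symmetric kernels
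$$k_t(y,z)=P_y(H\le t,\ X_t=z),\qquad\tilde k_t(y,z)\,dz=P_y(\tilde H\le t,\ B_t\in dz).$$

**Lemma 4.** *For large $t$, and $a,b\in\mathbb Z^2$ with $|a|,|b|\le\sqrt t$,*
$$\iint|k_t(y+a,z+b)-\tilde k_t(y,z)|\,dy\,dz\le C(1+|a|+|b|)\sqrt t\,\log^3t.$$

*Proof.* Put $\lambda=1/t$, $G=\int_0^\infty e^{-\lambda s}p_s\,ds$ and $\tilde G=\int_0^\infty e^{-\lambda s}g_s\,ds$.

*Step 1: Green functions.* By (7), the function $p_s-g_s$ has $L^1$ norm at most $Cs^{-1/2}$ and $L^2$ norm at most $C\min(s^{-1/2},s^{-1})$. The same bounds hold for $g_s(\cdot-x)-g_s$ when $x$ is bounded. Integrating in $s$ gives
$$\|G\|_2+\|\tilde G\|_2\le C\sqrt t,\qquad\|D\|_1\le C\sqrt t,\qquad\|D\|_2\le C\log t,\tag{8}$$
where $D$ is any of $G-\tilde G$, $G(\cdot-x)-G$ and $\tilde G(\cdot-x)-\tilde G$, with $x$ bounded.

*Step 2: matching the radius.* We have the classical formulas
$$G(0)=\frac{2}{\pi(2+\lambda)}\mathbf K\Big(\frac2{2+\lambda}\Big),\qquad\tilde G(x)=\frac1\pi K_0(\sqrt{2\lambda}\,|x|),$$
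where $\mathbf K$ is the complete elliptic integral as a function of the modulus and $K_0$ is the modified Bessel function. Write $\tilde G(r)$ for the value on $|x|=r$. Then
$$G(0)=\frac{\log(16t)}{2\pi}+O(\lambda\log t),\qquad\tilde G(r)=\frac{\log(2t/r^2)-2\gamma_E}{2\pi}+O(\lambda\log t).$$
By the choice of $r$, this gives $\tilde G(r)=G(0)-\frac12\operatorname{cap}A+O(\lambda\log t)$.

For fixed $x$, Fourier inversion gives $|p_s(0)-p_s(x)|\le Cs^{-2}$. Hence $G(0)-G(x)=\frac12\mathfrak a(x)+O(\lambda\log t)$.

Let $u(y)=E_ye^{-\lambda H}$ and $\tilde u(y)=E_ye^{-\lambda\tilde H}$. If $\mathcal L$ is the generator of $X$, then $\rho=(\lambda-\mathcal L)u$ is nonnegative and supported on $A$, and $u=G*\rho$. Let $\bar\rho$ be its total mass. Average the identity $u=1$ on $A$ against $\mu_A$ and use (2):
$$1/\bar\rho=G(0)-\tfrac12\operatorname{cap}A+O(\lambda\log t)=\tilde G(r)+O(\lambda\log t).$$
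By (8), $\|u-\bar\rho G\|_2\le C\log t$. Outside the disc we have $\tilde u=\tilde G/\tilde G(r)$, and inside it both functions have bounded $L^2$ norm. Combining these facts with (8),
$$\|u-\tilde u\|_2\le C\log t,\qquad\|u\|_2+\|\tilde u\|_2\le C\sqrt t.\tag{9}$$

*Step 3: resolvents.* On $L^2(\mathbb R^2)$ consider the operators with kernels
$$T(y,z)=\lambda G([z]-[y]),\qquad U(y,z)=\lambda E_{[y]}\big[e^{-\lambda H}G([z]-X_H)\big],$$
and their Brownian analogues $\tilde T,\tilde U$. By the strong Markov property, $T-U$ and $\tilde T-\tilde U$ are $\lambda$ times the resolvents of the killed processes, extended by zero. Thus $T,\tilde T,T-U,\tilde T-\tilde U$ are self-adjoint with spectrum in $[0,1]$.

Put $\epsilon=t^{-1/2}\log t$. Since $[z]-[y]=[z-[y]]$, Schur's test and (8) give $\|T-\tilde T\|\le C\epsilon$ in operator norm. Since $X_H$ and $B_{\tilde H}$ are bounded, (8) and (9) give, in Hilbert–Schmidt norm,
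$$\|U-\lambda u\otimes G\|_{HS}+\|\tilde U-\lambda\tilde u\otimes\tilde G\|_{HS}\le C\epsilon.$$
Using (8) and (9) again,
$$\|U\|_{HS}\le C,\qquad\|T-\tilde T\|+\|U-\tilde U\|_{HS}+\|\nabla T\|+\|\nabla U\|_{HS}\le C\epsilon.\tag{10}$$
Here $\nabla$ is the difference operator along a unit lattice vector. For the last term, use the symmetry of $U$ to let the difference act on $z$.

*Step 4: fixed time.* Choose $f\in C_c^\infty(\mathbb R)$ with $f(s)=e^{1-1/s}$ on $(0,1]$ and $f=0$ on $(-\infty,0]$. We have $f(\lambda/(\lambda+x))=e^{-tx}$ for $x\ge0$, and $f(0)=0$. So the spectral theorem gives
$$k_t=f(T)-f(T-U),\qquad\tilde k_t=f(\tilde T)-f(\tilde T-\tilde U).$$
Write $f(x)=\int\hat f(s)e^{isx}ds$. Duhamel's formula gives
$$f(T)-f(T-U)=i\int\hat f(s)\int_0^se^{i(s-\tau)T}\,U\,e^{i\tau(T-U)}\,d\tau\,ds.\tag{11}$$
Subtract the analogous Brownian identity. For self-adjoint operators, $\|e^{i\tau T_1}-e^{i\tau T_2}\|\le|\tau|\,\|T_1-T_2\|$. Since $\hat f$ decays rapidly, (10) yields $\|k_t-\tilde k_t\|_{HS}\le C\epsilon$.

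The function $f_1(s)=f(s)/s$ also belongs to $C_c^\infty$, and
$$k_t=T\big(f_1(T)-f_1(T-U)\big)+Uf_1(T-U).$$
By (10), and (11) applied to $f_1$, we get $\|\nabla k_t\|_{HS}\le C\epsilon$. By symmetry the same holds in the second variable. Therefore
$$\|k_t(\cdot+a,\cdot+b)-\tilde k_t\|_{L^2(\mathbb R^4)}\le C(1+|a|+|b|)\,\epsilon.$$

Apply Cauchy–Schwarz on $\{|y|,|z|\le\sqrt t\log t\}$, which has volume $O(t^2\log^4t)$. Outside this set both kernels have mass $O(1)$, by symmetry and the tail bound in (7). ∎

## 3. The coupling

We use the dyadic quantile construction of Komlós, Major and Tusnády [KMT]. We need its conditional independence as well as its accuracy, so we give the details.

Call $[0,1],[1,2],[2,4],\dots$ the *roots*. A dyadic interval is *admissible* if it has length at least $1$ and lies in a root. Use independent random inputs as follows.

* For each root $I$, take a standard Gaussian vector $\zeta_I$. The increment of $B$ on $I$ is $|I|^{1/2}\zeta_I$. The increment of $X$ is the coordinatewise quantile transform of $\zeta_I$.
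* For each admissible $I=[s,s+2m]$ with $m\ge1$, take a standard Gaussian vector $\xi_I$. Set $B_{s+m}=\frac12(B_s+B_{s+2m})+\sqrt{m/2}\,\xi_I$. Let $X_{s+m}$ be the coordinatewise quantile transform of $\xi_I$, for its conditional law given $X_s$ and $X_{s+2m}$.
* For $|I|=1$, let $\xi_I$ be an auxiliary variable that fills in both bridges.

Both processes have the correct laws. On an admissible $I$, the two paths depend only on their endpoint values and on the $\xi_J$ with $J\subset I$. Given all the other inputs, each path is a bridge between its own endpoints.

Let $N$ be a large power of $2$ and put $\Lambda=\log N$. Call an event *likely* if it fails with probability at most $e^{-c\Lambda^2}$. All our bounds are uniform, so intersections of $N^{O(1)}$ likely events are likely.

**Lemma 5.** *The following events are likely.*

(a) *On every dyadic $I\subset[0,N]$ with $|I|\ge\Lambda^8$, both $X$ and $B$ stay within $\Lambda|I|^{1/2}$ of their initial values.*

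(b) $\sup_{s\le N}|X_s-B_s|\le C\Lambda^5$.

(c) *For every power of two $1\le m\le N$ and every $s\in m\mathbb Z\cap[0,N]$, at most $\Lambda^8$ times $s'\in m\mathbb Z\cap[0,N]$ satisfy $|B_{s'}-B_s|\le3\Lambda^2\sqrt m$.*

*Proof.* Part (a) follows from (7).

For (b), consider one coordinate in one step of the construction, at a scale $m\in[\Lambda^8,N]$. For a root of length $m$, let $Y$ be the increment of the walk and put $\tau^2=m$. For the bisection of an interval of length $2m$, let $Y$ be the displacement of the walk's midpoint from the average of its endpoints, and put $\tau^2=m/2$. In this second case, condition on a total increment of size at most $\Lambda\sqrt{2m}$.

By (7), for a large constant $K$ we have $P(|Y|>K\tau\Lambda)\le e^{-2\Lambda^2}$. On the possible values $|y|\le K\tau\Lambda$,
$$P(Y=y)=(2\pi\tau^2)^{-1/2}\exp\big(-y^2/(2\tau^2)+O(\Lambda^3/\tau)\big).$$
Let $\bar\Phi$ be the standard Gaussian tail. Summing gives
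$$P(\pm Y\ge y)=\bar\Phi(y/\tau)\,e^{O(\Lambda^3/\tau)}\qquad(-\tau\le y\le\tau(\Lambda+1)).$$
Now $(\log\bar\Phi)'\le-c$ on $[-1,\infty)$. So the quantile transform of a Gaussian value $\xi$ with $|\xi|\le\Lambda$ satisfies $|Y-\tau\xi|\le C\Lambda^3$. It is likely that all Gaussian inputs in $[0,N]$ have size at most $\Lambda$.

Let $m_*$ be the power of two in $[\Lambda^8,2\Lambda^8)$. By (a), the error at time $m_*$ is $O(\Lambda^5)$. Each of the $O(\Lambda)$ later roots and levels of bisection adds $O(\Lambda^3)$. So the error is $O(\Lambda^5)$ on $m_*\mathbb Z\cap[0,N]$, and (a) covers the intermediate times.

For (c), take any starting point and any disc of radius $3\Lambda^2\sqrt m$. The expected number of $k\le N$ with $B_{km}$ in the disc is at most $1+\sum_{1\le k\le N}9\Lambda^4/(2k)\le C\Lambda^5$. By Markov's inequality and the strong Markov property, this number exceeds $jC'\Lambda^5$ with probability at most $2^{-j}$. Apply this forwards and backwards from time $s$. ∎

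For a time interval $I$, define the two sausages
$$\mathcal V_I=\{x\in\mathbb R^2:X_s-[x]\in A\text{ for some }s\in I\},\qquad\mathcal W_I=\{x:|B_s-x|\le r\text{ for some }s\in I\}.$$
Let $\pi_t(y,z)=k_t(y,z)/p_t(z-y)$ for $y,z\in\mathbb Z^2$, and $\tilde\pi_t(y,z)=\tilde k_t(y,z)/g_t(z-y)$. These are the hitting probabilities for bridges. For admissible $I=[s,s']$, put
$$v_I(x)=\pi_{|I|}(X_s-[x],X_{s'}-[x]),\qquad w_I(x)=\tilde\pi_{|I|}(B_s-x,B_{s'}-x),\qquad\delta_I=\int|v_I-w_I|.$$
Thus $v_I(x)$ and $w_I(x)$ are the probabilities that $x\in\mathcal V_I$ and that $x\in\mathcal W_I$, given the endpoints.

**Lemma 6.** *It is likely that every admissible $I=[s,s']\subset[0,N]$ with $|I|\ge\Lambda^{20}$ satisfies*
$$\delta_I\le\Lambda^C|I|^{1/2},\qquad\int_{|x-B_s|>\Lambda^2|I|^{1/2}}(v_I+w_I)\,dx\le\frac1N.$$

*Proof.* Let $\mathcal G$ be the event of Lemma 5. On $\mathcal G$, (7) gives $p_{|I|}(X_{s'}-X_s)\ge e^{-C\Lambda^2}$. So $v_I$ is at most $e^{C\Lambda^2}$ times the corresponding hitting probability for the unconditioned walk. By (7) and (b), its integral over the stated region is at most $e^{C\Lambda^2-c\Lambda^4}$. For $w_I$, use (a) and the Gaussian tail of the maximum of a Brownian bridge. This proves the second bound.

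Lemma 4 is an average over endpoints. To use it for given endpoints, we subdivide. Let $K$ be the power of two in $[\Lambda^4,2\Lambda^4)$, and split $I$ into $K$ intervals $J$ of length $\ell=|I|/K\ge\Lambda^{15}$. Let $E_I$ denote expectation given the endpoint values of both processes on $I$. Then $1-v_I=E_I\prod_J(1-v_J)$, and likewise for $w_I$. Hence
$$\delta_I\le\sum_JE_I\delta_J.$$
Since $E\delta_J^2\le E(|\mathcal V_J|+|\mathcal W_J|)^2\le CN^2$, the Cauchy–Schwarz and Markov inequalities show that the event $\sum_JE_I[\delta_J\mathbf 1_{\mathcal G^c}]\le1$ is likely.

Write $\Delta_J$ for the increment of $B$ over $J$. On $\mathcal G$ we have $\delta_J\le\Psi(\Delta_J)$, where
$$\Psi(z)=\mathbf 1_{|z|\le\Lambda\sqrt\ell}\sum_{\substack{a,b\in\mathbb Z^2\\|a|,|b|\le\Lambda^6}}\int\big|\pi_\ell([y]+a,[y+z]+b)-\tilde\pi_\ell(y,y+z)\big|\,dy.$$
In this range, (7) gives
$$g_\ell(z)\big/p_\ell\big([y+z]+b-[y]-a\big)=1+O(\Lambda^7\ell^{-1/2}).$$
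Suppressing arguments, we have $g|\pi-\tilde\pi|\le|k-\tilde k|+k\,|g/p-1|$. Also $\iint k_\ell=E|\mathcal V_{[0,\ell]}|\le C\ell$. Lemma 4 therefore gives
$$\int g_\ell\Psi\le\Lambda^C\sqrt\ell.$$

Under $E_I$, the vector $\Delta_J$ is Gaussian with mean $\Delta_I/K$ and covariance $\ell(1-1/K)\mathrm{Id}$. Suppose that $|\Delta_I|\le\Lambda\sqrt{K\ell}$, which is likely. On $|z|\le\Lambda\sqrt\ell$, the density of $\Delta_J$ is then at most
$$2g_\ell(z)\exp\Big(\frac{|z||\Delta_I|}{K\ell}\Big)\le2g_\ell(z)\,e^{\Lambda^2/\sqrt K}\le2e\,g_\ell(z).$$
So it is likely that $\delta_I\le1+2eK\Lambda^C\sqrt\ell$. ∎

## 4. Proof of Theorem 1

### The upper bound

We reveal the two paths from coarse scales to fine ones. At scale $m$, each of at most $N/m$ independent inputs will change the difference of the sausage areas by at most $\Lambda^C\sqrt m$. By (6), each scale then contributes only $\Lambda^C\sqrt N$.

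Put $p=\Lambda/\log\Lambda$, so that $N^{1/p}=\Lambda$. Suppose that $|Y|\le y$ is likely and that $\|Y\|_{2p}\le N^C$. Then Hölder's inequality gives $\|Y\|_p\le y+1$ for large $N$. The moment condition holds for every variable below, because $\big\||\mathcal V_{[0,N]}|+|\mathcal W_{[0,N]}|\big\|_{2p}\le N^2$ and conditional expectation is a contraction. So likely bounds give $L^p$ bounds.

Let $m_0$ be the power of two in $[\Lambda^{20},2\Lambda^{20})$. Fix $t\in m_0\mathbb Z\cap(m_0,N]$, and put
$$Z=|\mathcal V_{[m_0,t]}|-|\mathcal W_{[m_0,t]}|.$$
For a power of two $m\in[m_0,N]$, let $\mathcal P_m$ be the partition of $[m_0,t]$ into maximal dyadic intervals of length at most $m$. Its members are admissible and have length at least $m_0$. All but $O(\Lambda)$ of them have length exactly $m$.

Let $\mathcal F_m$ be generated by all the $\zeta_I$, and by those $\xi_I$ for which $I$ lies in no member of $\mathcal P_m$. Given $\mathcal F_m$, the pieces of path on different members of $\mathcal P_m$ are independent bridges. Therefore
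$$Z_m:=E[Z\mid\mathcal F_m]=\int\Big(\prod_{I\in\mathcal P_m}(1-w_I)-\prod_{I\in\mathcal P_m}(1-v_I)\Big)dx.$$
We bound the terms of
$$Z=Z_N+\sum_{m_0\le m<N}(Z_m-Z_{2m})+(Z-Z_{m_0}),$$
where $m$ runs over powers of two.

*The first term.* The partition $\mathcal P_N$ has $O(\Lambda)$ members. By Lemma 6, it is likely that $|Z_N|\le\sum_{I\in\mathcal P_N}\delta_I\le\Lambda^C\sqrt N$.

*The last term.* Resample all the $\xi_J$ with $J$ inside one member of $\mathcal P_{m_0}$. This changes the paths only on that member. By Lemma 5(a), applied to both samples, it is likely that $Z$ changes by at most $C\Lambda^2m_0$. So (6) gives $\|Z-Z_{m_0}\|_p\le\Lambda^C\sqrt N$.

*The intermediate terms.* The field $\mathcal F_m$ is obtained from $\mathcal F_{2m}$ by adding the independent variables $\xi_I$ with $I\in\mathcal P_{2m}$ and $|I|=2m$. Resample one of them, and mark the new quantities by primes. Let $I$ have halves $I_1,I_2$ and left endpoint $s$. Put
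$$\alpha=(1-v_{I_1})(1-v_{I_2}),\qquad\beta=(1-w_{I_1})(1-w_{I_2}).$$
Let $\Pi_v$ and $\Pi_w$ be the products of $1-v_J$ and of $1-w_J$ over the other $J\in\mathcal P_m$. Resampling does not change these products, so
$$Z_m-Z_m'=\int\big[(\beta-\alpha)-(\beta'-\alpha')\big]\Pi_v+\int(\beta-\beta')(\Pi_w-\Pi_v).\tag{12}$$
Work on the likely event that the conclusions of Lemmas 5 and 6 hold for both samples. The first integral in (12) has absolute value at most
$$\delta_{I_1}+\delta_{I_2}+\delta'_{I_1}+\delta'_{I_2}\le\Lambda^C\sqrt m.$$

For the second integral, let $\mathbb D$ be the disc of radius $2\Lambda^2\sqrt m$ about $B_s$. We have $|\beta-\beta'|\le w_{I_1}+w_{I_2}+w'_{I_1}+w'_{I_2}$. So the region outside $\mathbb D$ contributes at most $4/N$. The region inside contributes at most $\sum_J\int_{\mathbb D}|v_J-w_J|$.

If $B$ at the left endpoint of $J$ is farther than $3\Lambda^2\sqrt m$ from $B_s$, the term for $J$ is at most $1/N$. By Lemma 5(c), only $\Lambda^8+O(\Lambda)$ intervals remain. Each contributes at most $\delta_J\le\Lambda^C\sqrt m$.

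Thus $\|Z_m-Z'_m\|_p\le\Lambda^C\sqrt m$. There are at most $N/m$ choices of $I$, so (6) gives $\|Z_m-Z_{2m}\|_p\le\Lambda^C\sqrt N$.

*Conclusion.* Summing over the $O(\Lambda)$ scales gives $\|Z\|_p\le\Lambda^C\sqrt N$. Taking the maximum over $t$ costs a factor of at most $N^{1/p}=\Lambda$. By Lemma 5(a), restoring $[0,m_0]$ and allowing arbitrary $t\le N$ costs $\Lambda^C$.

Let $\nu_t$ be the number of jumps of $X$ by time $t$. Then $|\mathcal V_{[0,t]}|=V_{\nu_t}(A)$ and $|V_j(A)-V_k(A)|\le|A|\,|j-k|$. The event $\max_{k\le N}|\nu_{k/2}-k|\le\Lambda\sqrt N$ is likely. Hence
$$\Big\|\max_{k\le N}|V_k(A)-W_{k/2}(r_A)|\Big\|_p\le\Lambda^C\sqrt N.$$
Since $p\to\infty$, this gives every fixed moment. By Markov's inequality, the maximum exceeds $\Lambda^{C+1}\sqrt N$ with probability at most $\Lambda^{-p}=1/N$. The Borel–Cantelli lemma along powers of two gives the almost sure bound. The coupling does not depend on $A$, so (1) gives the statement about $L_n$.

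### The lower bound

Let $A_i=\{0,e_i\}$ for $i=1,2$, and put $D_n=V_n(A_1)-V_n(A_2)$. Since $r_{A_1}=r_{A_2}$, it suffices to prove $\operatorname{Var}D_n\ge cn/\log^4n$. Note that $D_n=D(\mathcal R_n)$, where $D(\omega)$ is the number of vertically adjacent pairs in $\omega$ minus the number of horizontally adjacent pairs.

Let $Q=\{0,1,2,3\}^2$ and $F_i=(1,1)+A_i$. Fix a nearest-neighbour loop $\Gamma_1$ based at $0$ with range $Q\setminus F_1$, and let $b$ be its length. Let $\Gamma_2$ be its reflection in the diagonal. Divide the first $n$ steps into $\lfloor n/b\rfloor$ blocks of length $b$ and a remainder.

Condition one block to equal $\Gamma_i$, and translate its starting point to $0$. The rest of the path consists of two independent walks from $0$, each of at most $n$ steps. Let $\omega$ be the union of their ranges. Its law does not depend on $i$. The full range is $\omega\cup Q$ with $F_i\setminus\omega$ removed.

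Removing one site of $F_i$ from $\omega\cup Q$ does not change $D$. Removing both changes $D$ by $(-1)^i$. So the two conditional means of $D_n$ differ by
$$P(\omega\cap F_1=\emptyset)+P(\omega\cap F_2=\emptyset)\ge c/\log^2n.$$
Here we used the standard lower bound $c/\log n$ for the probability of avoiding a fixed adjacent pair for $n$ steps; see [O, Lemma 3.3]. Each loop has probability $4^{-b}$, and the blocks are independent. Therefore
$$\operatorname{Var}D_n\ge\sum_j\operatorname{Var}E[D_n\mid\text{block }j]\ge cn/\log^4n.\qquad∎$$

## 5. Proof of Theorem 2

Apply (3) to the rescaled Brownian motion, with $\varepsilon=r_A\sqrt{2/n}$. Then
$$\frac1\pi\log\frac1\varepsilon+c_*=\frac12(h_n-\operatorname{cap}A).$$
By Theorem 1 and Brownian scaling,
$$\frac{V_n(A)}n=\sum_{j=1}^{k+2}(-2)^{j-1}(h_n-\operatorname{cap}A)^{-j}\gamma_j^{(n)}+o\big((\log n)^{-k-2}\big)\quad\text{in }L^2.$$
Since $\langle1\rangle=0$,
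$$\big\langle(h_n-\operatorname{cap}A)^{-j}\big\rangle=j\,\langle\operatorname{cap}A\rangle\,h_n^{-j-1}+O(h_n^{-j-2}).$$
Together with (1), this proves the expansion. The case $k=1$ gives $EL_n=\langle\operatorname{cap}A\rangle\,nh_n^{-2}+O(n/\log^3n)$. The case $k=2$, after centring, gives
$$L_n-EL_n=-4\langle\operatorname{cap}A\rangle\,nh_n^{-3}\big(\gamma_2^{(n)}-E\gamma_2\big)+O(n/\log^4n)\quad\text{in }L^2.$$

It remains to check that $\langle\operatorname{cap}A\rangle=\kappa_2$. Use the classical values $\mathfrak a(1,1)=4/\pi$ and $\mathfrak a(2,0)=4-8/\pi$. Solving (2) for $F\subset\mathcal N$ gives:

| $F$ | one point | perpendicular pair | opposite pair | three points | $\mathcal N$ |
|---|---|---|---|---|---|
| number of sets | $4$ | $4$ | $2$ | $4$ | $1$ |
| $\operatorname{cap}F$ | $0$ | $2/\pi$ | $2-4/\pi$ | $8/(\pi(6-\pi))$ | $1$ |

The measure $(1-\theta)\delta_0+\theta\mu_F$ has potential $\theta$ at $0$ and potential $1-\theta+\theta\operatorname{cap}F$ on $F$. These agree when $\theta=1/(2-\operatorname{cap}F)$. Hence
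$$\operatorname{cap}(F\cup\{0\})-\operatorname{cap}F=\chi(\operatorname{cap}F).$$
Summing with the signs $(-1)^{|F|+1}$ gives $\kappa_2$. ∎

## 6. Proof of Theorem 3

Now $d=3$. The idea of comparing the boundary and the range through martingales comes from [AS]. We show that all lattice sausages share one leading martingale.

Let $P$ be the transition operator and $G$ the Green function. Put $\psi_b(x)=(1+|x|)^{-b}$. Let $u(y)$ be the probability that the walk from $y$ ever visits $A$. Then $\rho=(I-P)u$ is the equilibrium measure of $A$. It has mass $\operatorname{Cap}A$, and $u=G*\rho$.

For a unit lattice vector $e$, define $\partial_eu(y)=u(y+e)-Pu(y)$. The average of $\partial_eu$ over $e$ is zero. By [LL, Theorem 4.3.1], $G(x)=3/(2\pi|x|)+O(|x|^{-3})$. Hence, for bounded $a$,
$$u\le C\psi_1,\qquad|\partial_eu|\le C\psi_2,\qquad|\partial_eu(\cdot-a)-\partial_eu|+|\partial_eu-(\operatorname{Cap}A)\,\partial_eG|\le C\psi_3.\tag{13}$$

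Write $\mathcal A_k=\mathcal R_k-A$ and $\eta_k=S_{k+1}-S_k$. For every $f:\mathbb Z^3\to\mathbb R$,
$$\sum_{x\in\mathcal A_n}f(x)\big(1-u(S_n-x)\big)=\sum_{k<n}(f*\rho)(S_k)-\sum_{k<n}\sum_{x\in\mathcal A_k}f(x)\,\partial_{\eta_k}u(S_k-x).\tag{14}$$
Indeed, both sides vanish at $n=0$. A point $x$ added at time $k+1$ has $u(S_{k+1}-x)=1$. So the increment of the left side is
$$\sum_{x\in\mathcal A_k}f(x)\big(u(S_k-x)-u(S_{k+1}-x)\big)=\sum_{x\in\mathcal A_k}f(x)\,(\rho-\partial_{\eta_k}u)(S_k-x).$$
Since $S_k-A\subset\mathcal A_k$, this proves (14). The double sum in (14) is a martingale.

**Lemma 7.** *Let $2\le p<3$. Suppose that $|f|\le C\psi_2$ and that $|f(\cdot-a)-f|\le C\psi_3$ for $a\in A$. Then*
$$\sup_n\Big\|\sum_{x\in\mathcal A_n}f(x)-(\operatorname{Cap}A)\sum_{k<n}f(S_k)\Big\|_p<\infty.$$

*Proof.* We have $\sup_xP(S_j=x)\le Cj^{-3/2}$. So for $j\ge2$, the quantity $\sup_yE\psi_b(y+S_j)$ is $O(j^{-b/2})$ if $b<3$, is $O(j^{-3/2}\log j)$ if $b=3$, and is $O(j^{-3/2})$ if $b>3$. Define
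$$\alpha_k(b)=\Big\|\sum_{j\le k}\psi_b(S_j)\Big\|_p,\qquad\beta_k(b)=\sup_y\|\psi_b(y+S_{\lceil k/2\rceil})\|_p.$$
Expanding the third moment and using the Markov property gives $\alpha_k(b)\le C\sup_y\sum_{j\le k}E\psi_b(y+S_j)$. Thus, for $k\ge2$,
$$\alpha_k(1)\le C\sqrt k,\quad\alpha_k(2)\le C\log k,\quad\alpha_k(3)\le C,\quad\beta_k(1)\le Ck^{-1/2},\quad\beta_k(2)\le Ck^{-3/(2p)}.\tag{15}$$
Moreover,
$$\Big\|\sum_{j\le k}\psi_2(S_j)\,\psi_b(S_k-S_j)\Big\|_p\le\alpha_k(2)\beta_k(b)+\alpha_k(b)\beta_k(2).\tag{16}$$
To see this for the terms $j\le k/2$, condition on the first $\lfloor k/2\rfloor$ steps and apply Minkowski's inequality. For the other terms, reverse time.

Now use (14). There are three errors to bound in $L^p$.

* By (16) with $b=1$, the sum $\sum_{x\in\mathcal A_n}f(x)u(S_n-x)$ has norm at most $C(n^{-1/2}\log n+n^{1/2-3/(2p)})\le C$.
* Replacing $f*\rho$ by $(\operatorname{Cap}A)f$ costs at most $C\alpha_n(3)\le C$.
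* By (16) with $b=2$, the $k$-th martingale increment has norm at most $Ck^{-3/(2p)}\log k$. These norms are square summable because $p<3$. So (5) bounds the martingale. ∎

**The common martingale.** Define
$$M_n=-\sum_{k<n}\sum_{j=1}^k\partial_{\eta_k}G(S_k-S_j).$$
This martingale does not depend on $A$. We claim that, for $2\le p<3$,
$$\Big\|\max_{k\le n}\big|V_k(A)-k\operatorname{Cap}A-(\operatorname{Cap}A)^2M_k\big|\Big\|_p\le C\sqrt n.\tag{17}$$
Taking $f=1$ in (14) gives $V_n(A)=n\operatorname{Cap}A+M_n^A+Y_n$, where
$$M^A_n=-\sum_{k<n}\ \sum_{y\in S_k-\mathcal A_k}\partial_{\eta_k}u(y),\qquad Y_n=\sum_{x\in\mathcal A_n}u(S_n-x).$$

The set $S_k-\mathcal A_k$ is the sausage, for the set $-A$, of the reversed walk $(S_k-S_{k-i})_{i\le k}$. Also $\operatorname{Cap}(-A)=\operatorname{Cap}A$. Apply Lemma 7 to this walk with $f=\partial_eu$, for each of the six vectors $e$. Then use (13) and $\alpha_k(3)\le C$ to replace $\partial_eu$ by $(\operatorname{Cap}A)\partial_eG$. This shows that the martingale $M^A-(\operatorname{Cap}A)^2M$ has increments bounded in $L^p$. By (5) and Doob's inequality, its maximum up to time $n$ is $O(\sqrt n)$ in $L^p$.

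It remains to bound $Y$. For a power of two $m$, tile $\mathbb Z^3$ by cubes $Q$ of side $m$. Let $\ell(Q)$ be the time spent in $Q$ up to time $n$, and put $\ell_m^*=\max_Q\ell(Q)$. From any starting point, the expected total time in $Q$ is at most $Cm^2$. Ordering four visit times gives $E\sum_Q\ell(Q)^4\le Cnm^6$. Hence $\|\ell_m^*\|_4\le Cn^{1/4}m^{3/2}$. Summing over dyadic annuli,
$$\max_{k\le n}Y_k\le C\sup_z\sum_{j\le n}\psi_1(S_j-z)\le C\sqrt n+C\sum_{m\le\sqrt n}\frac{\ell_m^*}m,$$
where $m$ runs over powers of two. The right side is $O(\sqrt n)$ in $L^4$. This proves (17).

By (1) and (17), $EL_n=n\langle\operatorname{Cap}A\rangle+O(\sqrt n)$, so $q=\langle\operatorname{Cap}A\rangle$. Applying (17) also to $A=\{0\}$ and eliminating $M$ proves (4).

**Positivity.** Let $K=\mathcal N\cup\{0\}$. Start the walk from the equilibrium measure of $K$, and let $\nu$ be the resulting finite measure for the trace $\omega=\mathcal R_\infty\cap K$. By the symmetry of $G$,
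$$\nu(\omega\cap A\ne\emptyset)=\operatorname{Cap}A\qquad(A\subset K).$$
So (1) gives $\int\varphi\,d\nu=q$. This is positive, because with positive probability the walk follows $e_1,0,e_1$ and then leaves $K$ for ever.

Write $I_A(\omega)=\mathbf 1\{\omega\cap A\neq\emptyset\}$. Then $I_A(\omega)I_A(\omega')=I_A(\omega)+I_A(\omega')-I_A(\omega\cup\omega')$. Using (1) again,
$$\kappa_3=\iint\big(\varphi(\omega)+\varphi(\omega')-\varphi(\omega\cup\omega')\big)\,d\nu(\omega)\,d\nu(\omega').$$
A boundary point of a union is a boundary point of one of the two sets. Thus $\varphi(\omega\cup\omega')\le\max(\varphi(\omega),\varphi(\omega'))$, and the integrand is at least $\varphi(\omega)\varphi(\omega')$. Hence $\kappa_3\ge q^2>0$.

**Limit theorems.** Put $\sigma_R^2=27v^4/(2\pi^2)$. Jain and Pruitt [JP] proved that $\operatorname{Var}R_n\sim\sigma_R^2n\log n$ and that $(R_n-ER_n)/\sqrt{n\log n}\Rightarrow N(0,\sigma_R^2)$. By (17), $ER_n=vn+O(\sqrt n)$. So (4) gives the variance asymptotics and the central limit theorem for $L_n$, with $\sigma=\kappa_3v^{-2}\sigma_R$.

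Bass and Kumagai [BK] proved an almost sure invariance principle for $R_n$, which gives
$$\limsup_{n\to\infty}\frac{\pm(R_n-vn)}{\sqrt{2n\log n\,\log\log n}}=\sigma_R\quad\text{a.s.}$$
Take $p\in(5/2,3)$ in (4) and apply the Borel–Cantelli lemma along powers of two. Almost surely,
$$L_n-qn=\kappa_3v^{-2}(R_n-vn)+O\big(\sqrt n\,(\log n)^{2/5}\big).$$
The law of the iterated logarithm for $L_n$ follows. ∎
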